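\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\up}{\mathord{\uparrow}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The $L_\infty$-deformation complex by extension of scalars]
{The $L_\infty$-deformation complex of a colored PROP algebra
by extension of scalars}
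\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation complex of an algebra over a colored PROP is known to
be an $L_\infty$-algebra whose master equation describes the
deformations. A short, self-contained proof is given. The brackets
are defined as coefficients of a single morphism with square-zero
parameters. Each $L_\infty$-axiom is then one coefficient of the
equation $\partial^2=0$, after one more parameter has been adjoined.

The only property of the model that is used is its freeness. The same
proof covers non-minimal models and the curved structures that arise
for diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper, we give a short proof of the main theorem of Fr\'egier,
Markl and Yau \cite[Theorem~4.2]{FMY}. It says that the deformation
complex $(C^*_\sfP(T;T),\delta_\sfP)$ of an algebra $T$ over a colored
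PROP $\sfP$ extends to an $L_\infty$-algebra, that the solutions of
the associated master equation are the deformations of $T$, and that
the cohomology is a graded Lie algebra (Theorem~\ref{thm:main}).

Several proofs are available. The one in \cite{FMY} carries over to
colors the argument of Markl \cite{Mar10}, which rests on the
equivalence of pre-Lie and symmetric brace algebras. Van der Laan
\cite{vdL}, for operads, and Merkulov and Vallette \cite{MV1}, for
properads, pass from the model to a homotopy co(pr)operad, then to a
convolution homotopy (pr)operad, then to an $L_\infty$-algebra, which
they finally twist by a Maurer--Cartan element. A version for general
types of graphs is in \cite{Mer}.

Closest to our proof is the geometric approach. Kontsevich and
Soibelman \cite[Section~2]{KS} regard the actions of a free operad as
points of a graded manifold, with values in auxiliary graded
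commutative algebras. They define an odd vector field on it and leave
to the reader the check that its square is zero. A dg scheme of
algebra structures is constructed in \cite{CK}. For PROPs, Merkulov
and Vallette \cite{MV2} identify the graded morphisms with a dg affine
scheme, prove that it is a smooth dg manifold when the source is
quasi-free, deduce an $L_\infty$-structure, and twist it. We owe the
underlying picture to these papers, but we construct no manifold.

The argument runs as follows. Let $(\sfF(E),\partial)$ be a model of
$\sfP$, and let $\beta\colon\sfF(E)\to\End_T$ describe $T$. Given
cochains $f_1,\dots,f_n$, adjoin scalars $t_1,\dots,t_n$ with
$t_i^2=0$, and let $\Phi$ be the morphism equal to $\beta+\sum t_if_i$
on $E$. The $n$th bracket is the coefficient of $t_1\cdots t_n$ in
$\Phi\partial|_E$. For a further scalar $\tau$ of degree $-1$, the map
$\Phi+\tau\Phi\partial$ is again a morphism, and
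\[
(\Phi+\tau\Phi\partial)\,\partial=\Phi\partial .
\]
Comparing the coefficients of $\tau t_1\cdots t_n$ gives the $n$th
$L_\infty$-axiom.

The simplification is that the brackets and their relations come
straight from the universal property of $\sfF(E)$, already at the
point $\beta$. No intermediate structure has to be set up: there are
no braces, homotopy coproperads, coalgebras or algebras of functions,
and there is no twisting. No sum over graphs is manipulated, and the
Koszul signs come from reordering the $t_i$. Beyond the definitions,
no result is quoted.

The individual devices are classical. Handling signs by auxiliary
scalars is the ``even rules'' principle \cite{DM}. Derivations are
treated as morphisms into square-zero extensions in \cite{Mar10},
among many other places. The map $\Phi+\tau\Phi\partial$ is the
familiar flow of a differential along the odd line, cf.~\cite{Sev}.
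The displayed equation is a form of the Bianchi identity, which is
usually deduced from the $L_\infty$-axioms, see e.g.~\cite{JRSW}. Here
the deduction is reversed.

Sections~\ref{sec:prelim} and~\ref{sec:models} fix notation, and the
proof is in Section~\ref{sec:Linfty}. Section~\ref{sec:explicit},
which the proof does not need, recovers the graph formula of
\cite{FMY} and treats curvature.

\section{Preliminaries on colored PROPs and scalars}
\label{sec:prelim}

Let $\bk$ be a field of characteristic $0$ and $\frakC$ an arbitrary
set of colors. All $\Sigma$-bimodules and PROPs are
$\frakC$-colored and $\mathbb Z$-graded, and the Koszul sign rule is
in force. Homological gradings are reversed once and for all, so that
differentials have degree $+1$.

\subsection{Colored PROPs}
\label{subsec:props}
We use the definitions of \cite[Section~2]{FMY} and
\cite[Section~8]{Mar08}. Thus a PROP is a $\Sigma$-bimodule with
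units, a vertical composition and a horizontal composition, subject to
the unit, associativity, interchange and equivariance axioms. The
symbol $\bullet$ stands for either composition. Maps of
$\Sigma$-bimodules are linear, equivariant and color-preserving, and
those of all degrees form a graded space $\Hom_\Sigma(-,-)$. A
\emph{morphism} is a degree $0$ map that preserves the units and both
compositions.

The \emph{free PROP} $\sfF(E)$ on a $\Sigma$-bimodule $E$ is
characterized by the property that each degree $0$ map from $E$ to a
PROP $\sfQ$ extends to exactly one morphism $\sfF(E)\to\sfQ$.

\subsection{Extension of scalars}
\label{subsec:scalars}
Let $A$ be a unital graded commutative algebra and $\sfQ$ a PROP. Put
$\sfQ_A=A\otimes_\bk\sfQ$, write $ap$ for $a\otimes p$, and set
\[
(ap)\bullet(a'p')=(-1)^{|p||a'|}\,aa'\,(p\bullet p').
\]
The units, colors and symmetric group actions come from $\sfQ$. Then
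$\sfQ_A$ is a PROP. Indeed, each variable of an axiom occurs exactly
once on each side, so moving the scalars to the left and putting them
in a common order reduces the axiom to the same one in $\sfQ$.

A homomorphism of graded algebras $A\to B$ induces a morphism
$\sfQ_A\to\sfQ_B$, and $(\sfQ_A)_B=\sfQ_{B\otimes A}$. For a map $f$
with values in $\sfQ$ and $a\in A$, we write $af$ for the map
$u\mapsto a\otimes f(u)$.

\subsection{Derivations}
\label{subsec:der}
Let $\varphi\colon\sfM\to\sfQ$ be a morphism. A
\emph{$\varphi$-derivation} is a homogeneous map of
$\Sigma$-bimodules $\theta\colon\sfM\to\sfQ$ with
\[
\theta(u\bullet v)=\theta(u)\bullet\varphi(v)
+(-1)^{|\theta||u|}\varphi(u)\bullet\theta(v).
\]
It vanishes on each unit $1$, since $1\bullet1=1$ for the relevant
composition. Let $A=\bk[t]/(t^2)$ with $|t|=-|\theta|$. Multiplying
out $(\varphi u+t\theta u)\bullet(\varphi v+t\theta v)$ shows that
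\begin{equation}
\label{eq:der}
\theta\text{ is a $\varphi$-derivation}
\iff
\varphi+t\theta\colon\sfM\to\sfQ_A\text{ is a morphism.}
\end{equation}
If $\sfM=\sfF(E)$, it follows that each homogeneous
$f\in\Hom_\Sigma(E,\sfQ)$ extends to exactly one $\varphi$-derivation.
Namely, $\varphi|_E+tf$ extends to a unique morphism, whose constant
term is $\varphi$ because it is a morphism that agrees with $\varphi$
on $E$.

A \emph{differential} on $\sfM$ is a degree $1$ derivation $\partial$
along the identity with $\partial^2=0$. For every morphism $\varphi$
out of $\sfM$, the composite $\varphi\partial$ is a
$\varphi$-derivation of degree $1$.

\section{Free models and cohomology}
\label{sec:models}

In this section, we recall the complex that carries the brackets.

\subsection{The setting}
\label{subsec:setting}
Let $\sfP$ be a PROP. A \emph{free model} of $\sfP$ is a free PROP
$\sfM=\sfF(E)$ with a differential $\partial$ and a quasi-isomorphism
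of differential PROPs $\rho\colon(\sfM,\partial)\to(\sfP,0)$. It is
\emph{minimal} if $\partial E$ consists of decomposable elements. Fix
a free model, minimal or not.

Let $T=\bigoplus_{c\in\frakC}T_c$ be a $\sfP$-algebra, given by a
morphism $\alpha$ from $\sfP$ to the endomorphism PROP $\End_T$. From
now on,
\[
\sfQ=\End_T,\qquad \beta=\alpha\rho\colon\sfM\to\sfQ,\qquad
W=\Hom_\Sigma(E,\sfQ).
\]
Note that $\beta\partial=0$. By \S\ref{subsec:der}, restriction to $E$
identifies the graded space $\Der(\sfM,\sfQ)$ of $\beta$-derivations
with $W$. If $\theta$ is a $\beta$-derivation, so is $\theta\partial$,
because the two extra terms of $\theta\partial(u\bullet v)$ contain
$\beta\partial$.

\begin{definition}
\label{def:complex}
The \emph{deformation complex} of $T$ is
$C^*_\sfP(T;T)=\up\Der(\sfM,\sfQ)\cong\up W$, where $|\up f|=|f|+1$,
with the differential $\delta_\sfP(\up\theta)=\up(\theta\partial)$.
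Its cohomology is denoted by $H^*_\sfP(T;T)$.

As in \cite[\S4.3]{FMY}, a \emph{deformation} of $T$ is an
$(\sfM,\partial)$-algebra structure on $T$, that is, a morphism
$\varphi\colon\sfM\to\sfQ$ with $\varphi\partial=0$.
\end{definition}

\section{The $L_\infty$-structure and the master equation}
\label{sec:Linfty}

In this section, we state the theorem, construct the brackets
(\S\ref{subsec:brackets}), and establish their relations
(Proposition~\ref{prop:jacobi}) and their meaning as Taylor
coefficients (Proposition~\ref{prop:taylor}).

For homogeneous elements $x_1,\dots,x_n$ and $\sigma\in\Sigma_n$, let
$\varepsilon(\sigma;x)$ be the Koszul sign of rearranging them into
$x_{\sigma(1)},\dots,x_{\sigma(n)}$. Put
$\chi(\sigma)=\sgn(\sigma)\,\varepsilon(\sigma;x)$.

\begin{definition}[\cite{LM}]
An \emph{$L_\infty$-structure} on a graded space $V$ is a family of
maps $l_n\colon V^{\otimes n}\to V$ of degree $2-n$, for $n\ge1$, such
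that $l_n(x_{\sigma(1)},\dots,x_{\sigma(n)})
=\chi(\sigma)\,l_n(x_1,\dots,x_n)$ and
\begin{equation}
\label{eq:axiom}
\sum_{i+j=n+1}\sum_\sigma\chi(\sigma)(-1)^{i(j-1)}
l_j\bigl(l_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),
x_{\sigma(i+1)},\dots,x_{\sigma(n)}\bigr)=0 .
\end{equation}
Here $i,j\ge1$, and the inner sum is over the $(i,n-i)$-unshuffles.
\end{definition}

\begin{theorem}
\label{thm:main}
In the setting of \S\ref{subsec:setting}, there are operations
$l_2,l_3,\dots$ on $C^*_\sfP(T;T)$ with the following properties.
\begin{enumerate}
\item The sequence $(l_1=\delta_\sfP,l_2,l_3,\dots)$ is an
$L_\infty$-structure.
\item For $\kappa\in C^1_\sfP(T;T)$, the series in the quantum master
equation
\begin{equation}
\label{eq:qme}
0=\delta_\sfP(\kappa)+\frac1{2!}l_2(\kappa,\kappa)
-\frac1{3!}l_3(\kappa,\kappa,\kappa)
-\frac1{4!}l_4(\kappa,\kappa,\kappa,\kappa)+\cdots,
\end{equation}
whose $n$th coefficient is $-(-1)^{n(n+1)/2}/n!$, is a finite sum on
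each $e\in E$. Its solutions are in bijection with the deformations of
$T$: the solution $\kappa=\up f$ corresponds to the morphism equal to
$\beta-f$ on $E$.
\item The operation $l_2$ induces a graded Lie bracket on
$H^*_\sfP(T;T)$.
\end{enumerate}
\end{theorem}

We prove the theorem after the four short results below.

\subsection{Construction of the brackets}
\label{subsec:brackets}
Put $[n]=\{1,\dots,n\}$. For $I=\{i_1<\dots<i_k\}$, abbreviate a
product of scalars $t_{i_1}\cdots t_{i_k}$ to $t_I$, and a list of
maps $f_{i_1},\dots,f_{i_k}$ to $f_I$.

Let $f_1,\dots,f_n\in W$ be homogeneous, $n\ge0$. Let $A_n$ be the
graded commutative algebra with generators $t_i$ of degree $-|f_i|$
and relations $t_i^2=0$, for $i\in[n]$. The $t_I$ with
$I\subseteq[n]$ form a basis. There is a unique morphism
\begin{equation}
\label{eq:Phi}
\Phi\colon\sfM\to\sfQ_{A_n},\qquad
\Phi|_E=\beta+t_1f_1+\dots+t_nf_n .
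\end{equation}
Define
\[
q(f_1,\dots,f_n)=\text{the coefficient of $t_{[n]}$ in }
\Phi\partial|_E .
\]
This is an element of $W$ of degree $1+\sum|f_i|$. For $n=0$ it is
$q(\emptyset)=\beta\partial|_E=0$. For $n=1$, \eqref{eq:der} gives
$q(f)=\theta\partial|_E$, where $\theta$ is the $\beta$-derivation
extending $f$.

\begin{lemma}[Substitution]
\label{lem:subst}
Let $B$ be a graded commutative algebra. Let $g_1,\dots,g_r\in W$ and
$b_1,\dots,b_r\in B$ be homogeneous, with $|b_i|=-|g_i|$ and
$b_i^2=0$. If $\Psi\colon\sfM\to\sfQ_B$ is the morphism with
$\Psi|_E=\beta+\sum b_ig_i$, then
\[
\Psi\partial|_E=\sum_{I\subseteq[r]}b_I\,q(g_I).
\]
\end{lemma}

\begin{proof}
Suppose first that $B=A_r$ and $b_i=t_i$. Setting $t_i=0$ for
$i\notin I$ turns $\Psi$ into the morphism that defines $q(g_I)$,
since the two agree on $E$. So the coefficient of $t_I$ in
$\Psi\partial|_E$ is $q(g_I)$. In general, $\Psi$ is obtained from
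this case by the homomorphism $A_r\to B$, $t_i\mapsto b_i$, again by
agreement on $E$.
\end{proof}

\begin{corollary}
\label{cor:sym}
The operations $q$ are graded symmetric and multilinear.
\end{corollary}

\begin{proof}
Apply the lemma to \eqref{eq:Phi} with the summands listed in the
order $\sigma$. This gives
\[
t_{\sigma(1)}\cdots t_{\sigma(n)}\,q(f_{\sigma(1)},\dots,f_{\sigma(n)})
=t_1\cdots t_n\,q(f_1,\dots,f_n),
\]
which is the symmetry, because $t_i$ and $f_i$ have the same parity.
If $f_1=\lambda g+\lambda'g'$ with $\lambda,\lambda'\in\bk$ and
$|g|=|g'|$, apply the lemma with $t_1f_1$ written as
$(\lambda t_1)g+(\lambda't_1)g'$. Since $t_1^2=0$, the coefficient of
$t_{[n]}$ is
$\lambda\,q(g,f_2,\dots,f_n)+\lambda'q(g',f_2,\dots,f_n)$.
\end{proof}

For a decomposition $[n]=I\sqcup J$, define $\varepsilon(I,J)$ by
$t_It_J=\varepsilon(I,J)\,t_{[n]}$. It is the Koszul sign of
rearranging $f_1,\dots,f_n$ into $f_I,f_J$.

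\begin{proposition}
\label{prop:jacobi}
For all homogeneous $f_1,\dots,f_n\in W$,
\[
\sum_{I\sqcup J=[n]}\varepsilon(I,J)\,q\bigl(q(f_I),f_J\bigr)=0 .
\]
\end{proposition}

\begin{proof}
Take $\Phi$ as in \eqref{eq:Phi}, and let
$B=\bk[\tau]/(\tau^2)\otimes A_n$ with $|\tau|=-1$. Since
$\Phi\partial$ is a $\Phi$-derivation of degree $1$, \eqref{eq:der}
shows that
\[
\Psi=\Phi+\tau\,\Phi\partial\colon\sfM\to\sfQ_B
\]
is a morphism. As $\partial^2=0$, the map $\Psi\partial=\Phi\partial$
does not involve $\tau$.

On the other hand, Lemma~\ref{lem:subst} applied to $\Phi$ gives
\[
\Psi|_E=\beta+\sum_{I\subseteq[n]}(\tau t_I)\,q(f_I)
+\sum_{i\in[n]}t_if_i .
\]
The scalars $\tau t_I$ and $t_i$ have square zero and the required
degrees, so the lemma applies to $\Psi$ as well. We list the
$\tau t_I$ first. A product of two of them is zero, so the part of
$\Psi\partial|_E$ that involves $\tau$ is
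\[
\sum_{I,J\subseteq[n]}\tau\,t_It_J\;q\bigl(q(f_I),f_J\bigr).
\]
This sum therefore vanishes. Its coefficient of $\tau t_{[n]}$ is the
sum in the statement.
\end{proof}

\begin{proposition}
\label{prop:taylor}
Let $f\in W$ have degree $0$, and let $\varphi\colon\sfM\to\sfQ$ be
the morphism with $\varphi|_E=\beta+f$. For each $e\in E$,
\[
\varphi\partial(e)=\sum_{n\ge0}\frac1{n!}\,
q(\underbrace{f,\dots,f}_{n})(e),
\]
and only finitely many terms are non-zero.
\end{proposition}

\begin{proof}
Let $|s|=0$, and let $\Psi\colon\sfM\to\sfQ_{\bk[s]}$ be the morphism
with $\Psi|_E=\beta+sf$. Then $\Psi\partial(e)=\sum_ms^mc_m$ is a
polynomial with coefficients in $\sfQ$. The substitution
$s=t_1+\dots+t_n$ turns $\Psi$ into the morphism that defines
$q(f,\dots,f)$. The coefficient of $t_{[n]}$ in $(t_1+\dots+t_n)^m$
is $n!$ if $m=n$, and $0$ otherwise. Hence
$q(f,\dots,f)(e)=n!\,c_n$. The substitution $s=1$ turns $\Psi$ into
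$\varphi$ and gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
What remains is the usual shift of degree. For homogeneous
$x_a=\up f_a$, put
\[
l_n(x_1,\dots,x_n)=(-1)^{\nu(x_1,\dots,x_n)}\,\up q(f_1,\dots,f_n),
\qquad
\nu(x_1,\dots,x_n)=\sum_{a=1}^n(n-a)|x_a| .
\]
Then $l_n$ has degree $2-n$, and $l_1=\delta_\sfP$ by
\S\ref{subsec:brackets}.

(1) We need two sign rules. The first is
\[
\chi(\sigma)\,(-1)^{\nu(x_{\sigma(1)},\dots,x_{\sigma(n)})}
=\varepsilon(\sigma;f)\,(-1)^{\nu(x_1,\dots,x_n)} .
\]
It holds because exchanging two neighbors of degrees $d$ and $d'$
multiplies the left side by $-(-1)^{dd'+d+d'}$ and the right side by
the equal sign $(-1)^{(d-1)(d'-1)}$. Together with
Corollary~\ref{cor:sym}, it shows that $l_n$ is anti-symmetric.

The second rule is that, for $i+j=n+1$,
\[
\nu(x_1,\dots,x_i)+\nu\bigl(l_i(x_1,\dots,x_i),x_{i+1},\dots,x_n\bigr)
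\equiv\nu(x_1,\dots,x_n)+i(j-1)\pmod 2 .
\]
Indeed, on the left each $|x_a|$ has total coefficient $n-a$, and the
remaining term is $(j-1)(2-i)$.

By the two rules, the term of \eqref{eq:axiom} indexed by $i$ and
$\sigma$ equals
\[
(-1)^{\nu(x_1,\dots,x_n)}\,\varepsilon(I,J)\,
\up q\bigl(q(f_I),f_J\bigr),
\]
where $I=\{\sigma(1),\dots,\sigma(i)\}$ and $J=[n]\setminus I$. Every
non-empty $I$ occurs exactly once, and $q(\emptyset)=0$. So
\eqref{eq:axiom} is Proposition~\ref{prop:jacobi}.

(2) For $\kappa=\up f$ of degree $1$, let $\varphi_\kappa$ be the
morphism equal to $\beta-f$ on $E$. By freeness,
$\kappa\mapsto\varphi_\kappa$ is a bijection from $C^1_\sfP(T;T)$ to
the set of all morphisms $\sfM\to\sfQ$. Since
$\nu(\kappa,\dots,\kappa)=n(n-1)/2$, Proposition~\ref{prop:taylor}
applied to $-f$ gives
\[
\up(\varphi_\kappa\partial|_E)
=\sum_{n\ge1}\frac{(-1)^{n(n+1)/2}}{n!}\,l_n(\kappa,\dots,\kappa),
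\]
with finitely many non-zero terms on each $e\in E$. This is the
negative of the series in \eqref{eq:qme}. The derivation
$\varphi_\kappa\partial$ is zero if and only if it is zero on $E$. So
$\kappa$ solves \eqref{eq:qme} if and only if $\varphi_\kappa$ is a
deformation.

(3) For $n=2$, \eqref{eq:axiom} reads
$\delta_\sfP l_2(x,y)=l_2(\delta_\sfP x,y)
+(-1)^{|x|}l_2(x,\delta_\sfP y)$. So $l_2$ induces an anti-symmetric
operation of degree $0$ on cohomology. For $n=3$ and cocycles
$x_1,x_2,x_3$, it reads
\[
\sum_\sigma\chi(\sigma)\,
l_2\bigl(l_2(x_{\sigma(1)},x_{\sigma(2)}),x_{\sigma(3)}\bigr)
=-\delta_\sfP\,l_3(x_1,x_2,x_3),
\]
where $\sigma$ runs over the $(2,1)$-unshuffles. This is the graded
Jacobi identity in $H^*_\sfP(T;T)$.
\end{proof}

\section{Explicit formulas and deformations of diagrams}
\label{sec:explicit}

In this section, we compare our brackets with those of \cite{FMY} and
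record two extensions of the theorem that have the same proof.

\subsection{The graph formula}
The element $\partial e$ is a finite sum of composites
$\gamma_G(e_1,\dots,e_r)$ of homogeneous generators along directed
graphs $G$ with vertices $1,\dots,r$. The morphism \eqref{eq:Phi}
sends such a composite to $\gamma_G(\Phi e_1,\dots,\Phi e_r)$. To
obtain $t_{[n]}$, we must choose for each $i$ a vertex $v_i$ that
supplies $t_i$, and these vertices must be distinct. The composite
therefore contributes
\[
\sum_{(v_1,\dots,v_n)}(-1)^\eta\,\gamma_G(p_1,\dots,p_r)
\]
to $q(f_1,\dots,f_n)(e)$, where $p_{v_i}=f_i(e_{v_i})$ and
$p_v=\beta(e_v)$ at the other vertices. Moving $t_1,\dots,t_n$ to the
left, in this order, gives
\[
\eta=\sum_i\sum_{v<v_i}|f_i||e_v|
+\sum_{i<j,\ v_i<v_j}|f_i||f_j| .
\]
After multiplication by $(-1)^\nu$, this is the formula for $l_n$ in
\cite[\S4.4]{FMY}, where the Koszul signs $(-1)^\eta$ are not
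displayed.

\begin{example}
Let $T$ be a morphism $U\to V$ of associative algebras. The model used
in \cite[Section~5]{FMY} has generators $m_U$, $m_V$, $u$ of degree
$0$ for the two products and the morphism, and a generator $h$ with
$\partial h=u\,m_U-m_V(u\otimes u)$. For cochains $x_i=\up f_i$ of
degree $1$, we have $\eta=0$ and $\nu(x_1,x_2,x_3)=3$. Hence
\[
l_3(x_1,x_2,x_3)(h)=\sum_{\sigma\in\Sigma_3}
f_{\sigma(1)}(m_V)\bigl(f_{\sigma(2)}(u)\otimes f_{\sigma(3)}(u)\bigr),
\]
which is non-zero in general.
\end{example}

\subsection{Curvature}
Let $(\sfF(E),\partial)$ be any free PROP with a differential, $\sfQ$
any PROP, and $\beta\colon\sfF(E)\to\sfQ$ any morphism.
Lemma~\ref{lem:subst}, Corollary~\ref{cor:sym} and
Propositions~\ref{prop:jacobi} and~\ref{prop:taylor} remain valid,
since their proofs did not use $\beta\partial=0$. Put
$l_0=\up q(\emptyset)=\up(\beta\partial|_E)$. The two sign rules also
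hold for $i=0$. So \eqref{eq:axiom} holds with $i\ge0$, which says
that $\up W$ is a curved $L_\infty$-algebra. The morphisms $\varphi$
with $\varphi\partial=0$ correspond to the solutions of \eqref{eq:qme}
with the extra term $-l_0$.

Curvature occurs for the diagram of two mutually inverse maps
\cite[Section~9]{FMY}. There $\partial E$ contains constant terms, so
the morphism $\beta$ that vanishes on $E$ has $l_0\ne0$ if $T\neq0$.

\subsection{Diagrams of chain complexes}
Suppose that $\sfQ$ has a differential $d$, as it does when the $T_c$
are complexes. Extend it to $\sfQ_A$ by $d(ap)=(-1)^{|a|}a\,dp$. In
the construction and proofs of Section~\ref{sec:Linfty}, replace
$\Phi\partial$ by $R\Phi=\Phi\partial-d\Phi$, and likewise for every
other morphism. Then $R\Phi$ is a $\Phi$-derivation of degree $1$, the
operation $R$ commutes with substitutions of scalars, and
\[
R(\Phi+\tau R\Phi)=R\Phi+\tau\bigl((R\Phi)\partial+d\,R\Phi\bigr)=R\Phi .
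\]
These are the only properties of $\Phi\partial$ that were used. So the
theorem holds for every dg morphism $\beta$, with
$l_1(\up\theta)=\up(\theta\partial-(-1)^{|\theta|}d\theta)$, and the
solutions of \eqref{eq:qme} correspond to the dg morphisms
$(\sfM,\partial)\to(\sfQ,d)$.

\begin{thebibliography}{JRSW19}

\bibitem[CK02]{CK}
I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Hilbert schemes},
J. Amer. Math. Soc. \textbf{15} (2002), 787--815.

\bibitem[DM99]{DM}
P.~Deligne and J.~Morgan, \emph{Notes on supersymmetry (following
Joseph Bernstein)}, Quantum Fields and Strings: A Course for
Mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem[FMY09]{FMY}
Y.~Fr\'egier, M.~Markl and D.~Yau, \emph{The $L_\infty$-deformation
complex of diagrams of algebras}, New York J. Math. \textbf{15}
(2009), 353--392. Numbering follows arXiv:0812.2981.

\bibitem[JRSW19]{JRSW}
B.~Jur\v{c}o, L.~Raspollini, C.~S\"amann and M.~Wolf,
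\emph{$L_\infty$-algebras of classical field theories and the
Batalin--Vilkovisky formalism}, Fortschr. Phys. \textbf{67} (2019);
arXiv:1809.09899.

\bibitem[KS00]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Deformations of algebras over
operads and Deligne's conjecture}, Conf\'erence Mosh\'e Flato 1999,
Vol.~I, Kluwer, 2000, 255--307; arXiv:math/0001151.

\bibitem[LM95]{LM}
T.~Lada and M.~Markl, \emph{Strongly homotopy Lie algebras},
Comm. Algebra \textbf{23} (1995), 2147--2161.

\bibitem[Mar08]{Mar08}
M.~Markl, \emph{Operads and PROPs}, Handbook of Algebra, Vol.~5,
Elsevier, 2008, 87--140.

\bibitem[Mar10]{Mar10}
M.~Markl, \emph{Intrinsic brackets and the $L_\infty$-deformation
theory of bialgebras}, J. Homotopy Relat. Struct. \textbf{5} (2010),
177--212.

\bibitem[Mer09]{Mer}
S.~Merkulov, \emph{Wheeled props in algebra, geometry and
quantization}, arXiv:0911.3321.

\bibitem[MV09a]{MV1}
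S.~Merkulov and B.~Vallette, \emph{Deformation theory of
representations of prop(erad)s I}, J. Reine Angew. Math. \textbf{634}
(2009), 51--106.

\bibitem[MV09b]{MV2}
S.~Merkulov and B.~Vallette, \emph{Deformation theory of
representations of prop(erad)s II}, J. Reine Angew. Math. \textbf{636}
(2009), 123--174.

\bibitem[\v{S}ev06]{Sev}
P.~\v{S}evera, \emph{$L_\infty$ algebras as 1-jets of simplicial
manifolds (and a bit beyond)}, arXiv:math/0612349.

\bibitem[vdL02]{vdL}
P.~van der Laan, \emph{Operads up to homotopy and deformations of
operad maps}, arXiv:math/0208041.

\end{thebibliography}

\end{document}
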